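\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Kbar}{\overline K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Hst}{\Ht_{\mathrm{st}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}[section]

\title{Counting abelian varieties with rational $N$-isogenies for even $N$}
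\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count principally polarized abelian varieties of any dimension $g$ over a number field that carry $g$ independent, mutually orthogonal rational cyclic $N$-isogenies, ordered by Faltings height. For every even $N\notin\{2,4,6,8,12,16,18\}$ we prove an asymptotic formula over all sufficiently large number fields. For the seven remaining even levels, and for full level structures, we prove upper bounds. The power of the height in each result is independent of $g$, and all results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$, and let $A$ be a principally polarized abelian variety (\emph{ppav}) of dimension $g$ over $K$. An \emph{$N$-frame} on $A$ is a tuple $C=(C_1,\dots,C_g)$ of $G_K$-stable cyclic subgroups of $A(\Kbar)$ of order $N$, whose sum is direct and is isotropic for the Weil pairing. For $g=1$ this is the kernel of a rational cyclic $N$-isogeny. How many abelian varieties have an $N$-frame? We order them by
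\[
\Ht(A)=\exp\bigl(12\,\widehat{\deg}\,\omega_A\bigr),
\]
where $\omega_A$ is the line of invariant $g$-forms on the N\'eron model of $A$ over $\mathcal O_K$, with its $L^2$ metrics. The factor $12$ is chosen so that the naive height of an elliptic curve $E/\Q$ lies between constant multiples of $\Ht(E)$ and $\Ht(E)^{1+\eps}$.

\begin{notation}
Isomorphisms and automorphisms of a ppav respect the polarization. For $X\ge2$, let
\[
\cN_g(N,X)=\#\{(A,C)/K \mid \dim A=g,\ C\text{ is an $N$-frame on }A,\ \Ht(A)\le X\},
\]
with pairs taken up to isomorphism over $K$. We write $q_v$ for the norm of a finite place $v$, and $q_S=\prod_{v\in S}q_v$. Unless we say otherwise, implied constants may depend on $K$, $g$, $N$ and $\eps$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $N$ be even, and suppose that $N$ and $K$ satisfy the conditions in one row of Table \ref{table:main}. Then for every $g\ge1$ there is a constant $c>0$ such that
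\[
\cN_g(N,X)\sim c\,h_{g,N}(X)\qquad(X\to\infty).
\]
The proportion of these pairs for which $A$ is $K$-isogenous to a product of elliptic curves tends to $1$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
Condition on $N$ & Condition on $K$ & $h_{g,N}(X)$\\ \hline
$-1$ is not a square mod $N$, and $N\notin\{4,6,8,12,16,18\}$ & $Y_0(N)(K)\neq\emptyset$ & $X^{1/6}(\log X)^{g-1}$\\ \hline
$-1$ is a square mod $N$, and $N\ne2$ & $\sqrt{-1}\in K$ & $X^{1/3}(\log X)^{g-1}$\\ \hline
\end{tabular}
\caption{Values of $h_{g,N}(X)$ for even $N$}\label{table:main}
\end{table}

The condition on $K$ holds for all fields containing a suitable number field. Over $\Q$ the theorem applies to $N=14$. For the seven even levels that it omits we do not obtain the exact exponent, but we determine it over $\Q$ to within $1/6$ in every dimension.

\begin{theorem}\label{thm:small}
For $N$ in Table \ref{table:small}, every $g$ and every $K$, we have $\cN_g(N,X)\ll X^{b_N+\eps}$. If $K=\Q$, we also have $\cN_g(N,X)\gg X^{a_N}$.
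\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$N$ & $2$ & $4$ & $6$ & $8$ & $12$ & $16$ & $18$\\ \hline
$a_N$ & $1/2$ & $1/3$ & $1/6$ & $1/6$ & $1/6$ & $1/6$ & $1/6$\\ \hline
$b_N$ & $2/3$ & $1/2$ & $1/3$ & $1/3$ & $1/4$ & $1/4$ & $2/9$\\ \hline
\end{tabular}
\caption{Exponents for the remaining even levels}\label{table:small}
\end{table}

The method also bounds other families, including those with full level $N$ structure for odd $N$.

\begin{theorem}\label{thm:level}
Consider ppavs $A/K$ of dimension $g$ with $\Ht(A)\le X$.
\begin{enumerate}
\item The number for which $[K(A[2]):K]$ is a power of $2$ is $O(X^{2/3+\eps})$.
\item For $N\ge2$ and a finite extension $K_0/K$, the number with $A[N]\subset A(K_0)$ is $O_{K_0}(X^{1/N+\eps})$.
\end{enumerate}
\end{theorem}

These results are motivated by the work of Boggess and Sankar \cite{BS}. Building on Harron and Snowden \cite{HS}, they find the order of growth of the number of elliptic curves over $\Q$ with a rational $N$-isogeny, for ten values of $N$. The even values on their list are exactly those of Table \ref{table:small}, and our lower bounds $a_N$ come from their theorem.

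\begin{remark}
Over $\Q$ the case $g=1$ is now well understood. Asymptotic formulas at all genus zero levels were completed by Molnar and Voight \cite{MV}, Molnar \cite{Mol}, and Arango-Pi\~neros, Han, Padurariu and Park \cite{AHPP}. Darda and Han \cite{DH} compare such counts with the stacky Batyrev--Manin conjecture.

In higher dimension the closest work is that of Ellenberg, Lawrence and Venkatesh \cite{ELV}, extended by Brunebarbe and Maculan \cite{BM}. It gives the bound $O(X^\eps)$ for $S$-integral points on moduli spaces, with $S$ fixed. Memariansorkhabi \cite{Mem} applies the same circle of ideas to bound rational points on level covers of Hilbert modular varieties. We know of no earlier asymptotic formula for Siegel modular stacks of arbitrary dimension over a number field, and of no earlier bound for these families whose exponent is independent of $g$. We use neither Vojta's conjecture nor its recently announced proof.
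\end{remark}

\subsection{Rational points on Siegel modular stacks}

The pairs $(A,C)$ are the $K$-points of a stack of dimension $g(g+1)/2$ that generalizes $\mathcal Y_0(N)$. Theorem \ref{thm:main} has the shape $cX^a(\log X)^{b-1}$ of the conjectures of Ellenberg, Satriano and Zureick-Brown \cite{ESZB} and of Darda and Yasuda \cite{DY}. We remove no exceptional set. The main term is a convergent sum of contributions from individual geometric points, each coming from twists.

When $g=1$ and $X_0(N)$ has positive genus, this convergence follows easily from the theorems of Faltings and Mordell--Weil. For larger $g$ we have no comparable description of the rational points on the coarse space, which also contains many special subvarieties. The task is to prove that all these points together are sparse enough, and to do so at levels that do not grow with $g$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

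We count abelian varieties by their sets of bad places, much as one counts nilpotent extensions by their ramified primes \cite{KM}. If $N$ is even, the $2$-adic Galois image of a framed ppav is a pro-$2$ group. In \S\ref{sec:badred} we show that at most $O((q_SX)^\eps)$ such varieties of height at most $X$ have good reduction outside $S$. This is the covering method of \cite{ELV}, made uniform in $S$ and in the twist of the cover.

It remains to count the sets $S$ that occur. In \S\ref{sec:local} we show that each bad place $v$ contributes to $\Ht(A)$ a definite power of $q_v$, independent of $g$. At semistable places we average a formula of de Jong and Shokrieh over several varieties isogenous to $A$. The frame forces their monodromy lattices to be large on average, whatever the toric rank. This proves Theorems \ref{thm:small} and \ref{thm:level}. The underlying principle, that a level structure forces high contact with the boundary, is also central in the work of Abramovich and V\'arilly-Alvarado \cite{AV}.

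In \S\ref{sec:twists} we remove the factor $X^\eps$. We group the pairs $(A,C)$ into classes of twists and prove that the number of classes is smaller than the main term by a power of $X$. We then count each class with a Dirichlet series. The five even levels at which $X_0(N)$ has genus one are borderline, and for them we also use the gap principle of Gao, Ge and K\"uhne.

\section{Preliminaries}

\subsection{Heights and bad reduction}

Let $h_F$ be the stable Faltings height, and put $\Hst(A)=\exp(12[K:\Q]h_F(A))$. Let $A_g$ be the coarse moduli space of ppavs. Fix a projective embedding over $\Q$ of its minimal compactification $A_g^*$. Write $x_A$ for the point of $A$, and $H$ for the absolute multiplicative Weil height. By \cite{Fal}, the height $h_F$ is additive in products, is bounded below in each dimension, and changes by $O(1)$ under isogenies of bounded degree. Moreover,
\begin{equation}\label{eq:weil}
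H(x_A)\ll \Hst(A)^{c_0}
\end{equation}
for a constant $c_0>0$. We also have
\begin{equation}\label{eq:bcc}
\Ht(A)=\Hst(A)\prod_v q_v^{12c_v(A)},
\end{equation}
where the base change conductor $c_v(A)\ge0$ vanishes exactly when $A$ is semistable at $v$. It depends only on $A$ over the maximal unramified extension of $K_v$.

Fix a finite set $S_0$ of finite places that contains the places dividing $N\cdot(2g+1)!$ and for which the ring of $S_0$-integers is principal. For $v\notin S_0$, inertia acts tamely on the Tate modules $T_pA$ with $v\nmid p$. Let $\gamma_v$ be a topological generator of tame inertia. Its characteristic polynomial on $T_pA$ has integer coefficients and is independent of $p$. By \cite{Edi,HN1,HN2}, there are rational numbers $a_1,\dots,a_g\in[0,1)$, the \emph{jumps} of $A$ at $v$, such that
\begin{equation}\label{eq:jumps}
c_v(A)=a_1+\dots+a_g,\qquad\text{and $\gamma_v$ has the $2g$ eigenvalues } e^{\pm2\pi i a_1},\dots,e^{\pm2\pi i a_g}.
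\end{equation}
The jumps record the action of inertia on the Lie algebra of the semistable reduction.

If $A$ is semistable at $v$, let $\Lambda_v(A)$ be the character group of the toric part of the reduction, with the monodromy pairing. It is a positive definite integral lattice, whose rank $r$ is the toric rank. For $v\nmid p$, the operator $\nu=\gamma_v-1$ on $T=T_pA$ has rank $r$ and satisfies $\nu^2=0$. By \cite[Exp.~IX]{SGA7},
\begin{equation}\label{eq:det}
\text{the $p$-part of }\det\Lambda_v(A)\text{ is }[\,T\cap\nu(T\otimes\Q_p):\nu T\,].
\end{equation}
For a Euclidean lattice $\Lambda$, let $I(\Lambda)$ be the mean value of $\|z\|^2$ on the Voronoi cell of the origin.

\begin{lemma}\label{lem:lattice}
If $\Lambda$ has rank $1$, then $12I(\Lambda)=\det\Lambda$. If it has rank $r\ge2$, then $12I(\Lambda)\ge\frac6\pi(\det\Lambda)^{1/r}$.
\end{lemma}

\begin{proof}
The first claim is the identity $\int_{-1/2}^{1/2}x^2\,dx=1/12$. For the second, the mean can only decrease if we replace the cell by the ball about $0$ of the same volume $(\det\Lambda)^{1/2}$. The mean on that ball is $\frac r{r+2}\,\pi^{-1}\Gamma(1+r/2)^{2/r}(\det\Lambda)^{1/r}$, which is at least $(\det\Lambda)^{1/r}/(2\pi)$.
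\end{proof}

For any $A/K$, choose a Galois extension over which $A$ is semistable and a place $v'\mid v$, and put $I_v(A)=I(\Lambda_{v'}(A))/e(v'|v)$. This number is independent of the choices and is unchanged by twisting. Over $\Kbar$, a ppav is uniquely a product of indecomposable ppavs. Let $A^\flat$ be the product of the factors of dimension at least $2$.

\begin{proposition}\label{prop:djs}
There is a constant $c_1>0$ such that every ppav $A/K$ of dimension $g$ satisfies
\[
\log\Hst(A)\ge\sum_v12I_v(A)\log q_v+c_1h_F(A^\flat)-O(1).
\]
\end{proposition}

\begin{proof}
Let $B$ be a semistable ppav of dimension $b$ over a number field $L$. Let $\hat h(\Theta)\ge0$ be the normalized N\'eron--Tate height of a symmetric theta divisor on $B$. The main theorem of de Jong and Shokrieh \cite{dJS} is an exact formula for $h_F(B)$ whose archimedean terms are bounded below. It gives
\begin{equation}\label{eq:djs}
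h_F(B)\ge 2b\,\hat h(\Theta)+\frac1{[L:\Q]}\sum_{v'}I(\Lambda_{v'}(B))\log q_{v'}-O_b(1).
\end{equation}
Suppose that $B$ is geometrically indecomposable and $b\ge2$. Then $\Theta$ is irreducible and generates $B$. It has finite stabilizer, so it is not covered by cosets of positive dimension. By \cite[Theorem 1.2]{GGK}, there is $c(b)>0$ such that the points of $\Theta$ of N\'eron--Tate height at most $c(b)\max\{1,h_F(B)\}$ are not Zariski dense. Zhang's inequality on successive minima \cite{Zha} then gives $\hat h(\Theta)\gg_b\max\{1,h_F(B)\}$. Now sum \eqref{eq:djs} over the indecomposable factors of $A$, using that $I$ is additive in orthogonal sums.
\end{proof}

Call $v\notin S_0$ \emph{special} for $A$ if $A$ does not have potentially good reduction at $v$, or if it does and the reduction has more geometric automorphisms than $A_{\Kbar}$.

\begin{lemma}\label{lem:special}
After enlarging $S_0$ in terms of $K$ and $g$, there is $c_2>0$ such that $\Hst(A)\gg\prod_{v\text{ special}}q_v^{c_2}$.
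\end{lemma}

\begin{proof}
The embedding of $A_g$ in projective space spreads out over $\Z[1/n]$ for some $n$. Add the places dividing $n$ to $S_0$. Consider the function on geometric points of this projective space that gives the order of the automorphism group on $A_g$, and $0$ elsewhere. It is constructible. Hence there are finitely many integral forms such that its value at a point is determined by which of the forms vanish there.

If $v$ is special, the function takes different values at $x_A$ and at its reduction modulo $v$. So one of the forms is nonzero at $x_A$ and vanishes at the reduction. By the product formula, the product of these $q_v$ is $O(H(x_A)^{O(1)})$. Now apply \eqref{eq:weil}.
\end{proof}

\subsection{Frames and their automorphisms}\label{subsec:frames}

Given an $N$-frame, write $G=C_1\oplus\dots\oplus C_g$. For $d\mid N$, the group $G[d]$ is maximal isotropic in $A[d]$. Hence $A/G[d]$ is a ppav over $K$, and $A[d]/G[d]\cong\Hom(G[d],\mu_d)$ is a direct sum of $g$ rational cyclic groups. If $N$ is even, then $G_K$ acts trivially on $G[2]$ and on $A[2]/G[2]$. In that case $[K(A[2]):K]$ is a power of $2$.

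\begin{lemma}\label{lem:aut}
Let $N\ge5$, and let $R$ be the group of automorphisms of $A_{\Kbar}$ that preserve each $C_i$. Then $R$ is abelian and all its elements are defined over $K$.
\end{lemma}

\begin{proof}
Suppose that $\tau\in R$ acts trivially on $G$. Then it acts trivially on $A[N]/G$, so $(\tau-1)^2\in N\End(A_{\Kbar})$. For an eigenvalue $\zeta$ of $\tau$, the algebraic integer $(\zeta-1)^2/N$ has all its conjugates of absolute value at most $4/N<1$. It is therefore zero, and $\tau=1$ because $\tau$ has finite order.

Thus $R$ acts faithfully on $G$. Both $R$ and $G_K$ act on $G$ through the abelian group $\prod_i\operatorname{Aut}(C_i)$. So $R$ is abelian, and every Galois conjugate of $\tau\in R$ acts on $G$ as $\tau$ does and hence equals $\tau$.
\end{proof}

\subsection{Counting points on varieties of large degree}

We use the determinant method in the following form; see also \cite[\S2]{ELV}.

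\begin{theorem}[\cite{Bro}]\label{thm:broberg}
Let $Z\subset\P^s_K$ be geometrically irreducible of dimension $r\ge1$ and degree $d$. For $B\ge1$, the points of $Z(K)$ with $H\le B$ lie on $O(B^{[K:\Q](r+2)/d^{1/r}})$ hypersurfaces of degree $O(1)$, none of which contains $Z$. The implied constants depend only on $K$, $s$ and $d$.
\end{theorem}

Iterating this as in \cite{ELV,BM} gives the next lemma.

\begin{lemma}\label{lem:iterate}
Let $Y\subset\P^s_{\Kbar}$ be irreducible of dimension at most $D$ and degree $d$, let $U\subset Y$ be open, and let $t>0$. Suppose that every irreducible $Z\subset Y$ of dimension $r\ge1$ that meets $U$ has degree at least $t^r$. Then $U\cap\P^s(K)$ has $O(B^{[K:\Q]D(D+2)/t})$ points with $H\le B$, and the constant depends only on $K$, $s$ and $d$.
\end{lemma}

\begin{proof}
We prove the bound with exponent $[K:\Q](D+2)\dim Y/t$ by induction on $\dim Y$. We may assume that $\dim Y\ge1$ and $U\ne\emptyset$. If $Y$ is not defined over $K$, its $K$-points lie in its intersection with a different Galois conjugate. Otherwise Theorem \ref{thm:broberg} places the points in $O(B^{[K:\Q](D+2)/t})$ hypersurface sections of bounded degree. By B\'ezout's theorem, each of these intersections has boundedly many components, all of bounded degree and of smaller dimension. They inherit the hypothesis, so the induction applies to them.
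\end{proof}

\section{Counting abelian varieties with given bad reduction}\label{sec:badred}

Throughout this section we fix a prime $\ell$ and a finite Galois extension $K_0/K$ containing $\mu_\ell$. Implied constants may depend on them, but never on the finite set $S$ of finite places of $K$.

\begin{theorem}\label{thm:badred}
The number of ppavs $A/K$ of dimension $g$ such that $A$ has good reduction outside $S$, the degree $[K_0(A[\ell]):K_0]$ is a power of $\ell$, and $\Hst(A)\le X$, is $O((q_SX)^\eps)$.
\end{theorem}

We show first that there are few possibilities for the Galois module $A[n]$, where $n$ is a fixed large power of $\ell$. We then show that each possibility arises from few $A$. Let $K_S$ be the maximal pro-$\ell$ extension of $K_0$ unramified outside the places above $S$, $\ell$ and $\infty$. It is Galois over $K$.

\begin{lemma}\label{lem:fewreps}
Fix an integer $n$. Each of the following numbers is $O_n(q_S^\eps)$:
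\begin{enumerate}
\item the number of homomorphisms from $\Gal(K_S/K)$ to a given group of order at most $n$;
\item the number of fields $K\subset F\subset K_S$ with $[F:K]\le n$;
\item the order of $H^1(\Gal(K_S/F),V)$, for such a field $F$ and a module $V$ of order at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kummer theory, $\Hom(\Gal(K_S/K_0),\mu_\ell)$ embeds in the group of classes in $K_0^\times/K_0^{\times\ell}$ whose valuation is divisible by $\ell$ outside $S$ and $\ell$. This group has dimension $O(|S|+1)$. By the Burnside basis theorem, $\Gal(K_S/K_0)$ has $O(|S|+1)$ topological generators. The same then holds for $\Gal(K_S/K)$ and for its open subgroups of bounded index. So each of the three numbers is at most $\exp(O_n(|S|+1))$, which is $O_n(q_S^\eps)$.
\end{proof}

For $n\ge3$, let $Y_n/\Q$ be the fine moduli scheme of ppavs $A$ of dimension $g$ with a symplectic similitude $\alpha:(\Z/n\Z)^{2g}\to A[n]$. Let $\pi:Y_n^*\to A_g^*$ be the normalization of $A_g^*$ in $Y_n$. The group $\Gamma_n=\GSp_{2g}(\Z/n\Z)$ acts on $Y_n^*$ on the right, and $\pi$ is finite and invariant. Hence $L=\pi^*\mathcal O(1)$ is ample and $\Gamma_n$-linearized.

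\begin{lemma}\label{lem:degree}
For every $\delta\ge1$ there is a power $n$ of $\ell$ such that $L^r\cdot Z\ge\delta$ for every irreducible $Z\subset (Y_n^*)_{\Kbar}$ of dimension $r\ge1$ that meets $Y_n$.
\end{lemma}

\begin{proof}
Let $\ell^2\mid n$, and suppose that $L^r\cdot Z<\delta$. Cut $Z$ by pullbacks of $r-1$ hyperplanes through a point of $Z\cap Y_n$. This gives an irreducible curve $Z'$ that meets $Y_n$ and has $L\cdot Z'<\delta$.

The image of $Z'$ in the fixed variety $Y_{\ell^2}^*$ has bounded degree. So its normalization has bounded genus and boundedly many points above the boundary. The normalization of $Z'$ covers it with degree less than $\delta$. This cover is unramified away from those points, because $Y_n\to Y_{\ell^2}$ is \'etale. Thus the geometric genus of $Z'$ is bounded independently of $n$. But Hwang and To \cite{HT} proved that the least geometric genus of a curve in $Y_n(\mathbb C)$ tends to infinity with $n$.
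\end{proof}

\begin{lemma}\label{lem:onerep}
For every $\eps>0$ there is a power $n$ of $\ell$ with the following property. Let $\rho:G_K\to\Gamma_n$ be unramified outside $S$, $\ell$ and $\infty$. Then the number of ppavs $A/K$ with $\Hst(A)\le X$ whose $n$-torsion representation is $\rho$ for some choice of $\alpha$ is $O((q_SX)^\eps)$, uniformly in $\rho$.
\end{lemma}

\begin{proof}
Put $D=g(g+1)/2$. Let $\delta$ be large, and take $n$ from Lemma \ref{lem:degree}. Choose $u\ge|\Gamma_n|$ such that $L^{\otimes u}$ is very ample, and a $\Q$-basis $s_0,\dots,s_b$ of its sections. A coordinate vector for $\pi(y)$ trivializes $L$ along the $\Gamma_n$-orbit of a point $y$. The sections then give a vector $\mathbf s(y)\in\Kbar^{\,b+1}$, and there are fixed matrices $P(\gamma)\in\GL_{b+1}(\Q)$ with $\mathbf s(y\gamma)=P(\gamma)\mathbf s(y)$.

Let $y=(A,\alpha)\in Y_n(\Kbar)$ come from a variety that we wish to count, so that $\sigma y=y\rho(\sigma)$ for $\sigma\in G_K$. The point $y$ determines $A$ over $K$. Indeed, the unique $\Kbar$-isomorphism between two such pairs is $G_K$-invariant. Choosing $K$-rational coordinates for $\pi(y)=x_A$, we have
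\begin{equation}\label{eq:cocycle}
\sigma(\mathbf s(y))=P(\rho(\sigma))\,\mathbf s(y)\qquad(\sigma\in G_K).
\end{equation}

Let $F$ be the fixed field of $\ker\rho$. Its degree is bounded and $|\disc F|\ll q_S^{[F:K]}$. By Minkowski's second theorem, $F$ has a $K$-basis $\{\omega_i\}$ of algebraic integers whose conjugates are all $O(q_S^{u})$. Define a linear map
\[
\Phi(\mathbf z)=\Bigl(\sum_{\sigma\in\Gal(F/K)}\sigma(\omega_i)\,P(\rho(\sigma))\,\mathbf z\Bigr)_{i}.
\]
It is injective, because the matrix $(\sigma(\omega_i))$ is invertible. So $\Phi\circ\mathbf s$ embeds $(Y_n^*)_{\Kbar}$ in a projective space of bounded dimension, with hyperplane class $L^{\otimes u}$. The number and degrees of the components of the image do not depend on $\rho$.

By \eqref{eq:cocycle}, the coordinates of $\Phi(\mathbf s(y))$ are the traces $\operatorname{Tr}_{F/K}(\omega_is_j(y))$, so they lie in $K$. By \eqref{eq:weil},
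\[
H(\Phi(\mathbf s(y)))\ll q_S^{u}\,H(\mathbf s(y))\ll q_S^u\,H(x_A)^u\ll(q_SX^{c_0})^u .
\]
A subvariety of dimension $r\ge1$ that meets $Y_n$ has degree at least $u^r\delta\ge(u\delta^{1/D})^r$ in this embedding. Lemma \ref{lem:iterate}, with $t=u\delta^{1/D}$, now bounds the number of points $y$ by
\[
O\bigl((q_SX^{c_0})^{[K:\Q]D(D+2)/\delta^{1/D}}\bigr).
\]
The exponent does not involve $u$, and it tends to $0$ as $\delta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:badred}]
Take $n$ as in Lemma \ref{lem:onerep}. For each $A$ to be counted we have $K(A[n])\subset K_S$. By Lemma \ref{lem:fewreps} there are $O(q_S^\eps)$ possibilities for $\rho$, and each accounts for $O((q_SX)^\eps)$ varieties.
\end{proof}

\section{Proof of Theorems \ref{thm:small} and \ref{thm:level}}\label{sec:local}

We now bound from below the contribution of a bad place to the height.

\begin{notation}
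For even $N$, put $m=4$ if $-1$ is a square modulo $N$, and $m=2$ otherwise. Put $\kappa=12/m$. Write $N=M^2N_0$ with $N_0$ squarefree, and let
\[
\beta(N)=M\prod_{p\mid N_0}\frac{p+1}2\ \ge\ \sqrt N.
\]
For a framed ppav and $e\mid N_0$, let $B_e=A/G[Me]$. Let $w_v$ be the average of $12I_v(B_e)$ over the divisors $e$ of $N_0$.
\end{notation}

Averaging Proposition \ref{prop:djs} over the $B_e$, and using that $h_F$ is bounded below, we obtain $c_3>0$ with
\begin{equation}\label{eq:average}
\log\Hst(A)\ge\sum_vw_v\log q_v+c_3h_F(B_1^\flat)-O(1)\ge\sum_vw_v\log q_v-O(1).
\end{equation}

\begin{lemma}\label{lem:additive}
Suppose that $A$ is not semistable at $v\notin S_0$.
\begin{enumerate}
\item If $[K(A[2]):K]$ is a power of $2$, then either the jumps are $1/4,0,\dots,0$, or $c_v(A)\ge1/2$.
\item If $A$ has an $N$-frame with $N$ even, then either the jumps are $1/m,0,\dots,0$ and $12c_v(A)=\kappa$, or $12c_v(A)\ge2\kappa$.
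\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\gamma_v$ is unipotent on $A[2]$, so its eigenvalues have $2$-power order. For $k\ge2$, all primitive $2^k$-th roots of unity occur with the same multiplicity. The mean of $a/2^k$ over odd $a$ with $0<a<2^{k-1}$ is $1/4$. By \eqref{eq:jumps}, the nonzero jumps therefore have mean at least $1/4$. This settles the case of two or more nonzero jumps. If there is exactly one, it is $1/4$, $1/2$ or $3/4$, because the characteristic polynomial is integral.

(2) For $m=4$ this is part (1). For $m=2$ it suffices to show that all eigenvalues are $\pm1$. In this case $N$ is divisible by $4$ or by a prime $p\equiv3\pmod4$.

If $4\mid N$, let $B=A/G[2]$. Then $G_K$ acts trivially on $B[2]=G[4]/G[2]\oplus A[2]/G[2]$. So $(\zeta-1)/2$ is integral for each eigenvalue $\zeta$, and $\zeta=\pm1$. If $p\mid N$ with $p\equiv3\pmod4$, then $\gamma_v$ is triangular on $A[p]$. Its eigenvalues reduce into $\mathbb F_p^\times$, which has no element of order $4$, and again $\zeta=\pm1$.
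\end{proof}

\begin{lemma}\label{lem:toric}
Suppose that $A$ has an $N$-frame and is semistable of toric rank $r\ge1$ at $v\notin S_0$. Then $w_v\ge\beta(N)$ if $r=1$, and $w_v\ge\frac6\pi\sqrt N$ if $r\ge2$.
\end{lemma}

\begin{proof}
Let $p^n\parallel N$ with $n\ge1$, and put $\mu=\lfloor n/2\rfloor$. Choose a symplectic basis $x_1,\dots,x_g,y_1,\dots,y_g$ of $T_pA$ such that $x_i$ generates $C_i[p^n]$ modulo $p^n$. In this basis $\nu=\gamma_v-1$ has a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Modulo $p^n$, the blocks $a$ and $d$ are diagonal and $c$ is zero.

Let $T_j$ be the lattice spanned by the $p^{-j}x_i$ and the $y_i$. Then $T_pB_e=T_{\mu+1}$ if $p\mid e$, and $T_pB_e=T_\mu$ otherwise. On $T_\mu$ the matrix of $\nu$ is
\[
\begin{pmatrix}a&p^{\mu}b\\p^{-\mu}c&d\end{pmatrix},
\]
which is diagonal modulo $p^\mu$. In fact it is divisible by $p^\mu$. If it were not, dividing by the largest power of $p$ that divides it and reducing modulo $p$ would give a nonzero diagonal matrix of square zero. Put $\nu'=p^{-\mu}\nu$ and $W_j=T_j\cap\nu(T_j\otimes\Q_p)$. Then $[W_\mu:\nu T_\mu]\ge p^{\mu r}$.

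Now suppose that $n=2\mu+1$, that is, $p\mid N_0$. Modulo $p$, the matrix of $\nu'$ on $T_\mu$ is block upper triangular. Its diagonal blocks are diagonal matrices of square zero, so they vanish. It follows that
\[
\nu'T_{\mu+1}\subset W_\mu\qquad\text{and}\qquad\nu'T_\mu\subset pW_{\mu+1}.
\]
We have $pW_{\mu+1}\subset W_\mu\subset W_{\mu+1}$. Write $[W_{\mu+1}:W_\mu]=p^{u_p}$, with $0\le u_p\le r$. Then
\[
[W_{\mu+1}:\nu T_{\mu+1}]\ge p^{\mu r+u_p}\qquad\text{and}\qquad[W_\mu:\nu T_\mu]\ge p^{\mu r+r-u_p}.
\]
By \eqref{eq:det}, the average of $(\det\Lambda_v(B_e))^{1/r}$ over $e\mid N_0$ is at least
\[
M\prod_{p\mid N_0}\frac{p^{u_p/r}+p^{1-u_p/r}}2 .
\]
This equals $\beta(N)$ if $r=1$, and it is always at least $\sqrt N$. Now apply Lemma \ref{lem:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For $N=2,4,6,8,12,16,18$ we have $\beta(N)=\frac32,2,3,3,4,4,\frac92$ respectively. In each case $\beta(N)=1/b_N$ and $\beta(N)\le\min\{\kappa,\frac6\pi\sqrt N\}$.

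Let $S$ be the set of bad places of $A$ outside $S_0$. By \eqref{eq:bcc}, \eqref{eq:average} and the last two lemmas, $\Ht(A)\gg q_S^{\beta(N)}$. So there are $O(X^{b_N})$ possibilities for $S$. Theorem \ref{thm:badred}, with $\ell=2$ and $K_0=K$, shows that each accounts for $O(X^\eps)$ varieties. Each variety has boundedly many frames, and the upper bound follows.

For the lower bound, fix an elliptic curve $E_0/\Q$ with a rational $N$-isogeny. Take the products $E\times E_0^{g-1}$, where $E$ runs over the curves counted in \cite[Theorem 1.1]{BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
As in the last proof, it suffices to bound $q_S$ and apply Theorem \ref{thm:badred}.

(1) A $2$-group acting on the symplectic space $A[2]$ preserves a maximal isotropic subspace $G$. Let $B=A/G$. At a semistable place of toric rank $1$, write $\nu=\delta\langle\,\cdot\,,z\rangle z$ with $z$ primitive in $T_2A$. The pairing on $T_2B$ is $2\langle\ ,\ \rangle$, and either $z$ or $z/2$ is primitive in $T_2B$. So by \eqref{eq:det}, one of $\det\Lambda_v(A)$ and $\det\Lambda_v(B)$ is even. Hence the average of $12I_v(A)$ and $12I_v(B)$ is at least $3/2$.

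In higher toric rank this average is at least $6/\pi>3/2$, by Lemma \ref{lem:lattice}. At the other bad places $12c_v(A)\ge3$, by Lemma \ref{lem:additive}. Proposition \ref{prop:djs} for $A$ and $B$ now gives $\Ht(A)\gg q_S^{3/2}$.

(2) Choose a prime $\ell\mid N$. We may assume that $K_0/K$ is Galois, contains $\mu_\ell$, and is unramified outside $S_0$. For $v\in S$, the element $\gamma_v$ acts trivially on $A[N]$. If $A$ is semistable at $v$, then $\det\Lambda_v(A)\ge N^r$ by \eqref{eq:det}, and so $12I_v(A)\ge N$. Otherwise $(\zeta-1)/N$ is integral for some eigenvalue $\zeta\ne1$. This forces $N=2$ and $\zeta=-1$, so $12c_v(A)\ge6$. Thus $\Ht(A)\gg q_S^N$.
\end{proof}

\section{Counting twists, and the proof of Theorem \ref{thm:main}}\label{sec:twists}

From now on $N$ and $K$ are as in Theorem \ref{thm:main}. Thus $N\ge10$, $\mu_m\subset K$, and $h_{g,N}(X)=X^{1/\kappa}(\log X)^{g-1}$. We have
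\begin{equation}\label{eq:numerics}
\tfrac6\pi\sqrt N>\kappa\quad\text{and}\quad\beta(N)\ge\kappa,\quad\text{with }\beta(N)=\kappa\text{ only for }N\in\{14,20,24,32,36\}.
\end{equation}
Indeed, $\frac6\pi\sqrt{10}>6$. If $m=4$ or $N>36$, then $\beta(N)\ge\sqrt N>\kappa$. The remaining levels are $14$, $20$, $22$, $24$, $28$, $30$, $32$ and $36$. For these $\kappa=6$, and $\beta(N)=6,6,9,6,8,9,6,6$ respectively. At the five levels with $\beta(N)=\kappa$, the curve $X_0(N)$ has genus one.

\subsection{Twist classes}

\begin{definition}
A \emph{reflection} of $(A,C)$ is an element of the group $R$ of Lemma \ref{lem:aut} whose eigenvalues on the Lie algebra of $A$ are $\zeta,1,\dots,1$, with $\zeta$ a primitive $m$-th root of unity.
\end{definition}

The abelian group $R$ acts faithfully on the Lie algebra. Diagonalizing it, we see that the reflections generate a subgroup $R_0=\mu_m^k$, which acts on $k\le g$ of the coordinates. By Kummer theory, each $d\in(K^\times/K^{\times m})^k$ gives a homomorphism $\chi_d:G_K\to R_0$, and hence a twist $(A^d,C^d)$. These twists are pairwise non-isomorphic, because $H^1(K,R)=\Hom(G_K,R)$ by Lemma \ref{lem:aut}. They all have the same group $R_0$.

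We call the set of these twists a \emph{twist class} $\ft$, and write $k(\ft)=k$. The twist classes partition the pairs $(A,C)$.

For $v\notin S_0$, the element $\chi_d(\gamma_v)$ and the number $c_v(A^d)$ depend only on $v(d)\in(\Z/m\Z)^k$. Every element of $R_0$ occurs as $\chi_d(\gamma_v)$. If $A$ has good reduction at $v$, inertia acts on the potential good reduction of $A^d$ through $\chi_d$. So, with the appropriate sign convention for $\chi_d$,
\begin{equation}\label{eq:twistjumps}
c_v(A^d)=\sum_{j=1}^k\Bigl\{\frac{v(d_j)}m\Bigr\},
\end{equation}
where braces denote fractional parts.

Since the ring of $S_0$-integers is principal, we may prescribe $v(d)$ at all $v\notin S_0$ simultaneously. Hence each class $\ft$ has a member that minimizes $c_v$ for every $v\notin S_0$. Fix such a member $(A,C)$, and call it the \emph{minimal member}. Let $S(\ft)$ be its set of bad places outside $S_0$, and put
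\[
\Ht(\ft)=\Hst(A)\prod_{v\in S(\ft)}q_v^{12c_v(A)}.
\]
By \eqref{eq:average}, \eqref{eq:numerics} and Lemmas \ref{lem:additive} and \ref{lem:toric},
\begin{equation}\label{eq:classheight}
\log\Ht(\ft)\ge\kappa\log q_{S(\ft)}+c_3h_F(B_1^\flat)-O(1)\ge\kappa\log q_{S(\ft)}-O(1).
\end{equation}

\begin{lemma}\label{lem:cheap}
If $A$ is a minimal member and $12c_v(A)=\kappa$ at some $v\notin S_0$, then $v$ is special for $A$.
\end{lemma}

\begin{proof}
Suppose not. Then $A$ has potentially good reduction at $v$. By \cite{ST}, the element $\gamma_v$ acts on the modules $T_pA$ with $p\mid N$ through a single automorphism of the reduction. As $v$ is not special, this automorphism lifts to an automorphism $\tau$ of $A_{\Kbar}$. It preserves each $C_i$, because $\gamma_v$ does.

By Lemma \ref{lem:additive} the jumps are $1/m,0,\dots,0$, so $\tau$ is a reflection. A twist with $\chi_d(\gamma_v)=\tau^{-1}$ then has good reduction at $v$. This contradicts minimality.
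\end{proof}

\subsection{The number of twist classes}

\begin{proposition}\label{prop:classes}
There is $\eta>0$ such that the number of twist classes with $\Ht(\ft)\le X$ is $O(X^{1/\kappa-\eta})$.
\end{proposition}

\begin{proof}
Let $(A,C)$ be the minimal member of such a class, and let $S=S(\ft)$. By \eqref{eq:classheight} we have $q_S\ll X$. By Theorem \ref{thm:badred}, each $S$ arises from $O(X^\eps)$ classes. So it suffices to prove a bound of the stated form for the number of sets $S$ that occur.

If $\beta(N)=\kappa$, let $S_1$ be the set of $v\in S$ at which $A$ is semistable of toric rank $1$. Otherwise let $S_1=\emptyset$. Put $S_2=S\setminus S_1$. By \eqref{eq:numerics} and Lemmas \ref{lem:additive}, \ref{lem:toric} and \ref{lem:cheap}, there is a constant $\kappa'>\kappa$ such that each $v\in S_2$ is of one of three types:
\begin{enumerate}
\item $A$ is semistable at $v$, and $w_v\ge\kappa'$;
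\item $12c_v(A)=\kappa$, and $v$ is special;
\item $12c_v(A)\ge2\kappa$.
\end{enumerate}
Choose $\lambda>0$ with $(1-\lambda)\kappa'>\kappa$. Bound $\Hst(A)^{1-\lambda}$ from below by \eqref{eq:average}, and $\Hst(A)^\lambda$ by Lemma \ref{lem:special}. Each of the three types then contributes to $\Ht(\ft)$ with an exponent larger than $\kappa$. Thus, for a fixed $\eta_1>0$,
\begin{equation}\label{eq:S2}
q_{S_2}\ll X^{1/\kappa-\eta_1}.
\end{equation}
This finishes the proof when $\beta(N)>\kappa$.

\medskip\noindent
\textbf{The cases $N=14,20,24,32,36$.} Here $\kappa=6$. Let $\theta>0$ be small. There are $O(X^{1/6-\theta})$ sets with $q_S\le X^{1/6-\theta}$, so assume that $q_S>X^{1/6-\theta}$. Put $B=B_1=A/G[M]$. We claim that for given $S_2$ there are $O(X^{c_4\theta+\eps})$ possibilities for $B_{\Kbar}$, where $c_4$ is independent of $\theta$.

The claim suffices. The set $S$ is the union of $S_2$ with the set of places outside $S_0$ at which $B$ does not have potentially good reduction, and $B_{\Kbar}$ determines the latter set. By \eqref{eq:S2} there are then $O(X^{1/6-\eta_1+c_4\theta+\eps})$ sets $S$, and we may take $\theta<\eta_1/(2c_4)$.

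To prove the claim, we first consider $B^\flat$. By \eqref{eq:classheight} we have $c_3h_F(B^\flat)\le6\theta\log X+O(1)$. The factor $B^\flat$ is Galois stable, so it gives a $K$-point of some $A_{g'}$ with $g'\le g$. By \eqref{eq:weil} this point has Weil height $O(X^{O(\theta)})$. So there are $O(X^{c_4\theta})$ possibilities for it. It remains to show that there are $O(X^\eps)$ possibilities for the $j$-invariant of an elliptic factor $E$ of $B_{\Kbar}$.

Let $F$ be the field of definition of $\End(B_{\Kbar})$. Then $E$ and the projection $B\to E$ are defined over $F$. By \cite{Sil} we have $F\subset K(B[4])$, so $F/K$ is a Galois $2$-extension of bounded degree. Outside $S_0\cup S_2$ the variety $B$ is semistable. There inertia acts on $\End(B_{\Kbar})$ both unipotently and through a finite group, hence trivially.

Let $J$ be the elliptic curve $X_0(N)$. Let $\Omega$ be the field $K_{S_0\cup S_2}$ of \S\ref{sec:badred}, formed with $\ell=2$ and $K_0=K(J[2])$. We have shown that $F\subset\Omega$. By Lemma \ref{lem:fewreps} there are $O(X^\eps)$ possibilities for $F$.

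Next we attach a point of $J(F)$ to $E$. Let $p^n\parallel N$ and $\mu=\lfloor n/2\rfloor$. The group $G'=G/G[M]\subset B$ is a direct sum of $g$ rational cyclic groups of order $N/M$. Its subgroup $G'[p]$ is maximal isotropic in $B[p]$, so it has nonzero projection to the orthogonal summand $E[p]$. Hence the $p$-part of one of the cyclic groups projects isomorphically onto a rational cyclic subgroup $D_p\subset E$ of order $p^{n-\mu}$.

The group $B[M]=G'[M]\oplus A[M]/G[M]$ is a direct sum of $2g$ rational cyclic groups of order $M$. If $\mu\ge1$, the $p$-torsion of one of them projects to a line of $E[p]$ other than $D_p[p]$. This gives a rational cyclic subgroup of $E$ of order $p^\mu$ that meets $D_p$ trivially.

Combining the primes $p$, we find $F$-rational cyclic subgroups $D,D'\subset E$ of orders $N/M$ and $M$ with $D\cap D'=0$. The composite $E/D'\to E\to E/D$, whose first map is the dual isogeny, is cyclic of degree $N$. Therefore $j(E)=\varphi(Q)$ for some $Q\in J(F)$, where $\varphi$ is the fixed nonconstant function $(E',C')\mapsto j(E'/C'[M])$ on $X_0(N)$. Since $h_F(E)\ll\log X$, the canonical height satisfies $\hat h(Q)\ll\log X$.

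Finally we count these points $Q$ for a given $F$. Fix a large power $t$ of $2$. The curve $J$ has good reduction outside $S_0$, so the $t$-division points of elements of $J(F)$ lie in $J(\Omega)$. Thus $J(F)/tJ(F)$ embeds in $H^1(\Gal(\Omega/F),J[t])$, which has $O_t(X^\eps)$ elements by Lemma \ref{lem:fewreps}. Two of our points in the same coset differ by $tQ'$, where $Q'\in J(F)$ and $\hat h(Q')\ll t^{-2}\log X$. The number of points of $J$ of bounded degree satisfying this bound is $O(X^{O(1/t^2)})$. This is $O(X^\eps)$ for $t$ large, and the claim follows.
\end{proof}

\subsection{Counting within a twist class}

Let $\cN_\ft(X)$ be the number of members of $\ft$ of height at most $X$.

\begin{lemma}\label{lem:within}
Let $k=k(\ft)\ge1$. Then $\cN_\ft(X)\sim c_\ft X^{1/\kappa}(\log X)^{k-1}$ for some $c_\ft>0$. Moreover, uniformly in $\ft$ and in $X\ge2$,
\[
\cN_\ft(X)\ll m^{g|S(\ft)|}\,\Ht(\ft)^{-1/\kappa}\,X^{1/\kappa}(\log X)^{k-1}.
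\]
\end{lemma}

\begin{proof}
Let $A$ be the minimal member, let $\Sigma=S_0\cup S(\ft)$, and let $U$ be the group of $\Sigma$-units. Given $d$, let $\fa_j$ be the $m$-th power free ideal prime to $\Sigma$ with $v(\fa_j)\equiv v(d_j)\pmod m$ for all $v\notin\Sigma$. Every $k$-tuple of such ideals arises from exactly $|U/U^m|^k\ll m^{g|S(\ft)|}$ values of $d$. By \eqref{eq:bcc} and \eqref{eq:twistjumps},
\[
\Ht(A^d)=f(d)\,\mathrm N(\fa_1\cdots\fa_k)^\kappa,\qquad\text{where}\quad f(d)=\Hst(A)\prod_{v\in\Sigma}q_v^{12c_v(A^d)}\ge\Ht(\ft)\gg1.
\]
For $Y\ge1$ there are $O(Y(\log2Y)^{k-1})$ tuples of $k$ ideals whose product has norm at most $Y$. This gives the uniform bound.

The factor $f(d)$ depends only on the image $\xi$ of $d$ in the finite group $\prod_{v\in\Sigma}(K_v^\times/K_v^{\times m})^k$. Fix $\xi$, and consider the Dirichlet series $\sum_{d\mapsto\xi}\mathrm N(\fa_1\cdots\fa_k)^{-s}$. Expand the condition $d\mapsto\xi$ in characters $(\psi_1,\dots,\psi_k)$ of the finite group. A character contributes only if each $\psi_j$ is trivial on $U$. In that case $\psi_j(d_j)$ is a ray class character of $\fa_j$, of order dividing $m$. The contribution is then a constant multiple of
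\[
\prod_{j=1}^k\frac{L_\Sigma(s,\psi_j)}{\zeta_{K,\Sigma}(ms)},
\]
where the subscript $\Sigma$ means that the Euler factors at $\Sigma$ are omitted.

So the series continues holomorphically to $\operatorname{Re}s\ge1$, except for a pole of order at most $k$ at $s=1$. Its coefficients are nonnegative. By Delange's Tauberian theorem \cite{Del}, the number of $d\mapsto\xi$ with $\mathrm N(\fa_1\cdots\fa_k)\le Y$ is $(c_\xi+o(1))Y(\log Y)^{k-1}$, with $c_\xi\ge0$. The sum of the series over all $\xi$ has a pole of order exactly $k$, so some $c_\xi$ is positive. Take $Y=(X/f(\xi))^{1/\kappa}$ and sum over $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:classheight} we have $m^{g|S(\ft)|}\ll\Ht(\ft)^\eps$. So Proposition \ref{prop:classes} gives
\[
\sum_\ft m^{g|S(\ft)|}\,\Ht(\ft)^{-1/\kappa}<\infty.
\]
A class with $k(\ft)=0$ has a single member, of height at least $\Ht(\ft)$. These classes contribute $O(X^{1/\kappa-\eta})$ to $\cN_g(N,X)$. For the other classes, Lemma \ref{lem:within} and dominated convergence apply. We obtain
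\begin{equation}\label{eq:constant}
\lim_{X\to\infty}\frac{\cN_g(N,X)}{X^{1/\kappa}(\log X)^{g-1}}=\sum_{k(\ft)=g}c_\ft<\infty.
\end{equation}

To see that the sum is not empty, take an elliptic curve $E/K$ with a rational cyclic subgroup $D$ of order $N$ that is stable under an automorphism of order $m$. For $m=2$ such a pair exists because $Y_0(N)(K)\ne\emptyset$. For $m=4$, take $E:y^2=x^3+x$, and let $D$ be the kernel of the ideal $(N,i-a)\subset\Z[i]$, where $a^2\equiv-1\pmod N$. Then $E^g$, framed by the $g$ copies of $D$, has $k=g$.

Finally, suppose that $k(\ft)=g$, and let $\tau_1,\dots,\tau_g$ generate the factors of $R_0$. The images of the maps $\tau_j-1$ are elliptic curves over $K$ that generate $A$. By \eqref{eq:constant}, these classes account for a proportion of the pairs that tends to $1$.
\end{proof}

\begin{remark}
If $A$ contains no elliptic curve over $K$, then $k(\ft)=0$. So for $g\ge2$, the pairs with $A$ simple over $K$ number $O(X^{1/\kappa-\eta})$, which saves a power of $X$ on the main term.
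\end{remark}

\section{Open questions}

The first question is whether $a_N$ is the true exponent in Theorem \ref{thm:small} for every $g$. Our argument counts every set of bad places that the height allows. Already for $g=1$, most of these sets do not occur at the seven small levels. Closing the gap needs a way to see this in higher dimension.

The second question concerns odd $N$. Lemma \ref{lem:toric} does not use that $N$ is even. The obstacle is Lemma \ref{lem:fewreps}. For an odd prime $\ell\mid N$, the characters of the $C_i$ cut out an abelian extension that varies with $A$, and the $\ell$-torsion of its class group enters the count of Galois representations.

One would also like to count all ppavs, with no level structure. This contains the problem of counting number fields. For a fixed elliptic curve $E/\Q$ and a field $F$ of degree $g$, the Weil restriction of $E_F$ is a ppav over $\Q$ of height $O(|\disc F|^6)$, and it determines $F$. An exponent independent of $g$ for all ppavs would therefore give an exponent independent of the degree for number fields ordered by discriminant.

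Finally, the constant \eqref{eq:constant} is a sum over rational points that we cannot list. It would be interesting to compute it for $K=\Q$, $N=14$ and $g=2$.

\end{document}
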